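\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\we}{\mathbf{e}}

\begin{document}

\title[Hecke translates of the winding element]{Hecke translates of the winding element beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Winding element, Kamienny's criterion, moments of $L$-functions, reciprocity, spectral gap}
\subjclass[2020]{Primary: 11F67, 11F25, 11G18}

\begin{abstract}
The first $D$ Hecke translates of the winding element are shown to be linearly independent in the rational homology of $X_0(p)$ for all large primes $p$ and $D \leq p^{5/9-\varepsilon}$. This passes VanderKam's exponent $1/2$, beyond which the underlying Gram matrices are exponentially close to singular. The result follows from a two-sided bound for the first moment of central $L$-values weighted by the square of an arbitrary Dirichlet polynomial. One input is the recent zero-free half-plane for Dirichlet $L$-functions.
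\end{abstract}

\maketitle

\section{Introduction}

\subsection{The winding element}
Let $p$ be a prime. Integration of holomorphic differentials from $0$ to $i\infty$ defines a real homology class $\we$ on $X_0(p)$, the \emph{winding element}. By the theorem of Manin and Drinfeld it lies in $H_1(X_0(p), \mathbb{Q})$. Its Hecke translates govern the points of low degree on $X_0(p)$: Kamienny's criterion \cite{Ka}, in the form used by Merel \cite{Me} to bound the torsion of elliptic curves, asks that
\begin{equation}\label{translates}
T_1\we,\ T_2\we,\ \ldots,\ T_D\we
\end{equation}
be linearly independent. How large can $D$ be? Merel obtained independence for $D$ up to about $p^{1/8}$, Parent \cite{Pa} for $D \ll p^{1/6}$, and VanderKam \cite{Va}, over $\mathbb{Q}$, for $D \ll p^{1/2-\varepsilon}$. The exponent $1/2$ has stood since 2000. It reappears in the extension to higher weights by Banerjee and Majumder \cite{BM} and in Armana's function field analogue \cite{Ar}. Non-vanishing theorems such as \cite{IS} show that all translates together span a space of dimension $\gg p$, but they do not say which translates are independent.

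There is a reason for the exponent $1/2$. Let $\mathcal{B}$ be the set of newforms $f(\tau) = \sum \lambda_f(n) n^{1/2} e(n\tau)$ of weight 2 for $\Gamma_0(p)$, and let $\mathcal{B}^+$ consist of those with root number $\epsilon_f = 1$. We put $\omega_f = (4\pi \langle f, f\rangle)^{-1}$, where $\langle f, f \rangle$ is the integral of $|f(t+iy)|^2\, dt\, dy$ over $\Gamma_0(p)\backslash\mathbb{H}$. For sequences $x, z$ we write $x(f) = \sum_{n\geq 1} x_n \lambda_f(n)$ and
$$\mathcal{M}(x, z) := \sum_{f \in \mathcal{B}} \omega_f L(1/2, f)\, x(f) \overline{z(f)}, \qquad \mathcal{N}(x) := \sum_{f \in \mathcal{B}^+} \omega_f |x(f)|^2.$$
A relation among \eqref{translates} gives a vector $x \in \mathbb{C}^D$ with $L(1/2, f)x(f) = 0$ for all $f$. VanderKam excludes this by bounding a moment of $L(1/2, f)x(f)$ from below in terms of the size of $x$. However, for every $K > 0$ the functional equation gives
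\begin{equation}\label{afe}
L(1/2, f) = A_K(f) + \epsilon_f A_{p/K}(f), \qquad A_K(f) := \sum_{j \geq 1} \frac{\lambda_f(j)}{j^{1/2}} \exp\Bigl(-\frac{2\pi j}{K}\Bigr),
\end{equation}
so that $A_{2\sqrt{p}} + A_{\sqrt{p}/2} - 2A_{\sqrt{p}}$ vanishes on $\mathcal{B}^+$. Truncating this series at $D = p^{1/2+\varepsilon}$, we obtain a vector $x$ of norm $\asymp 1$ with
\begin{equation}\label{singular}
L(1/2, f)\, x(f) \ll \exp(-p^{\varepsilon}) \quad \text{for all } f \in \mathcal{B}.
\end{equation}
Beyond $p^{1/2}$, therefore, no moment estimate with a power-saving error term can by itself distinguish a true relation from an approximate one. We show that independence persists nevertheless.

\begin{theorem}\label{thm1}
Let $\varepsilon > 0$, let $p \geq p_0(\varepsilon)$ be prime and let $D \leq p^{5/9 - \varepsilon}$. Then $T_1\we, \ldots, T_D\we$ are linearly independent in $H_1(X_0(p), \mathbb{Q})$.
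\end{theorem}

The correct quantitative statement compares $\mathcal{M}(x, x)$ with $\mathcal{N}(x)$. It has no error term, although both quantities can be exponentially small relative to $x$.

\begin{theorem}\label{thm2}
Let $\varepsilon > 0$, let $p \geq p_0(\varepsilon)$ be prime and let $D \leq p^{5/9 - \varepsilon}$. Then every non-zero $x \in \mathbb{C}^D$ satisfies
$$0 < p^{-\varepsilon}\mathcal{N}(x) \leq \mathcal{M}(x, x) \leq p^{\varepsilon} \mathcal{N}(x).$$
\end{theorem}

Apart from classical results, the proofs depend on the following theorem from a recent preprint of OpenAI \cite[Theorem 1.1]{OA}:
\begin{equation}\label{qrh}
L(s, \chi) \neq 0 \quad \text{for } \Re s > 7/8 \text{ and every Dirichlet character } \chi.
\end{equation}
See \cite{Liu} for an account and a slight improvement. We use \eqref{qrh} only in Lemma \ref{moebius}, and any constant less than 1 would serve in place of $7/8$. It is natural that Dirichlet $L$-functions near $s = 1$ should intervene. For a real character $\chi$ of conductor $r$, the value $L(1/2, f \times \chi)$ is essentially a Dirichlet polynomial of length $rp^{1/2}$, and its correlation with $L(1/2, f)$ is governed by $L(1, \chi)$, cf.\ \cite{IS}.

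\subsection{Applications}
Let $J_{\we}$ be the winding quotient of $J_0(p)$. Its cotangent space is spanned by the newforms with $L(1/2, f) \neq 0$.

\begin{theorem}\label{thm3}
Let $p$ and $D$ be as in Theorem \ref{thm2}.\\
{\rm a)} For all $a_1, \ldots, a_D \in \mathbb{C}$ there is a linear combination of newforms $f \in \mathcal{B}$ with $L(1/2, f) \neq 0$ whose first $D$ Fourier coefficients are $a_1, \ldots, a_D$.\\
{\rm b)} The natural map from the symmetric power $X_0(p)^{(D)}$ to $J_{\we}$ is a formal immersion over $\mathbb{Q}$ at the point $D \cdot \infty$.
\end{theorem}

Our results are confined to characteristic 0. Bounds for torsion points need independence modulo a small prime, about which we prove nothing. Since $\#\mathcal{B}^+ \sim p/24$, the exponent in Theorem \ref{thm1} cannot exceed 1, and we do not expect $5/9$ to be optimal.

\subsection{The methods}
The proof has an arithmetic part and a geometric part.

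The arithmetic part explains all approximate relations such as \eqref{singular}: if $x$ has norm $O(1)$ and $\mathcal{M}(x, x)$ is at most a negative power of $p$, then so is $\mathcal{N}(x)$. The Petersson formula and Poisson summation express the first moment twisted by $\lambda_f(\ell)$ through exponentials $e(\ell\bar{h}/c)$ with $p \mid c$. By additive reciprocity,
\begin{equation}\label{rec}
\frac{\bar{h}}{c} \equiv -\frac{\bar{c}}{h} + \frac{1}{ch} \pmod 1,
\end{equation}
we exchange the level for the modulus $h$. This use of \eqref{rec} after a trace formula is familiar from the work of Li \cite{Li} and of Blomer and Khan \cite{BK}. In our situation the terms with small $h$ can be as large as the diagonal, and we do not estimate them. Instead we choose a test vector that annihilates them. It follows that the Fourier transform of $x$ is concentrated on major arcs. The Voronoi formula then produces a sequence $v$ of moderate length with $v(f) \approx (1+\epsilon_f)x(f)$. For such a sequence the root number drops out of the first moment, the diagonal dominates again, and $v$ must be small.

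The geometric part removes the scale of $x$ from the problem. Every $x \in \mathbb{C}^D$ agrees on $\mathcal{B}^+$ with a sequence of almost the same length and of norm $O(\mathcal{N}(x)^{1/2})$. To see this we regard $x$ as the principal part of a harmonic function on $X_0(p)$ with poles at the cusps, as in the theory of harmonic Maa{\ss} forms \cite{BF}. We control this function by a weighted estimate in the style of Agmon \cite{Ag}, which rests on Selberg's eigenvalue bound. The outcome is a quantitative relative of the gonality bounds of Zograf \cite{Zo} and Abramovich \cite{Ab}.

\subsection{A roadmap}
Sections \ref{basic} and \ref{petersson} collect the tools, most of them standard. Section \ref{major} sets up a calculus for sequences concentrated on major arcs, and Section \ref{voronoi} adapts the Voronoi formula to it. The arithmetic part of the proof is completed in Section \ref{reciprocity}. The geometric part occupies Section \ref{harmonic} and can be read independently. The two are combined in Section \ref{proofs}.

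\subsection{Notation and conventions}
We fix $0 < \vartheta < 1/18$ and put
\begin{equation}\label{param}
X = p^{5/9 - \vartheta}, \quad P = p^{\vartheta/100}, \quad \Lambda = \frac{p}{PX}, \quad \Delta = \frac{\Lambda}{P^3}, \quad H = \frac{4X}{\Lambda}, \quad M = \frac{PXp}{\Delta^2}.
\end{equation}
The prime $p$ is always large, so that
\begin{equation}\label{sizes}
H \leq p^{1/9}, \qquad \Delta \geq P^{10}p^{4/9}, \qquad X \leq M \leq p^{2/3}/P.
\end{equation}
We write $A \lle B$ if $A \ll p^{\varepsilon}B$ for every $\varepsilon > 0$. A quantity is \emph{negligible} if it is $O(p^{-C})$ for every $C$. It is \emph{small} if it is $O(p^{-c})$ for some $c > 0$. Here $c$ and the implied constants may depend on $\vartheta$ and on the constant $\kappa$ in \eqref{hyp}. Thus anything that is $\lle$ a small quantity is small.

We write $\|\cdot\|$ for the $\ell^2$-norm and the $L^2$-norm, and call a sequence small if its norm is. For a sequence $x$ we put $\widehat{x}(\alpha) = \sum x_n e(-n\alpha)$ and $x^{[d]}_n = x_{dn}$. Finally, $\rho : \mathbb{R} \to [0, 1]$ is a fixed smooth function that equals 1 on $[-1, 1]$ and vanishes outside $[-2, 2]$.

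\section{Basic analysis}\label{basic}

\subsection{Divisor sums}
On sequences indexed by $1 \leq n \leq p^{10}$ we consider the adjoint operators
$$(Sx)_d = \sum_{a \geq 1} \frac{x_{ad}}{a^{1/2}}, \qquad (S^{\ast}x)_m = \sum_{bd = m} \frac{x_d}{b^{1/2}}.$$
Their inverses are obtained by inserting $\mu(a)$ and $\mu(b)$ respectively. The divisor bound gives
\begin{equation}\label{divisor}
\sum_d \|x^{[d]}\|^2 \lle \|x\|^2.
\end{equation}
Hence by the Cauchy--Schwarz inequality and duality
\begin{equation}\label{Sbound}
\|Sx\|,\ \|S^{-1}x\|,\ \|S^{\ast}x\| \lle \|x\|.
\end{equation}

\subsection{The M\"obius function}

\begin{lemma}\label{moebius}
For $\chi$ modulo $r$, $t \in \mathbb{R}$ and $1 \leq A \leq B$ we have
$$\sum_{A < a \leq B} \frac{\mu(a)\chi(a)}{a^{1+it}} \ll \frac{(r(1+|t|))^{\varepsilon}}{A^{1/9}}, \qquad \sum_{\substack{a \leq A\\ (a, r) = 1}} \frac{\mu(a)}{a} \ll \frac{r^{\varepsilon}}{A^{1/9}}.$$
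\end{lemma}

\textbf{Proof.} By \eqref{qrh} and Littlewood's argument with the Borel--Carath\'eodory and three circles theorems \cite[Section 14.2]{Ti}, we have $1/L(s, \chi) \ll (r(1+|s|))^{\varepsilon}$ for $\Re s \geq 7/8 + \varepsilon$. Perron's formula gives
$$\sum_{a \leq A} \mu(a)\chi(a)a^{-it} \ll (r(1+|t|))^{\varepsilon}A^{8/9},$$
and the first bound follows by partial summation. For principal $\chi$ and $t = 0$ the complete series vanishes, which gives the second bound.

\subsection{Bilinear forms}

\begin{lemma}\label{bilinear}
Let $p \leq c \leq p^{20}$, $1 \leq R \leq p^{50}$ and $1 \leq N \leq Y < p$. Let $a$ and $b$ be supported on $[1, Y]$ and $[1, N]$ respectively. Put $\phi_h = -\bar{c}/h$ if $R \leq Y$, and $\phi_h = \bar{h}/c$ if $R > Y$. Then
$$\sum_{\substack{R \leq |h| < 2R\\ (h, c) = 1}} \Bigl|\sum_{m, n} a_nb_m e(mn\phi_h)\Bigr| \lle Y^{1/2}(N^{1/2} + R)\|a\|\|b\|.$$
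\end{lemma}

\textbf{Proof.} By symmetry it suffices to treat $h > 0$. Suppose first that $R \leq Y$. Writing $g = (n, h)$ and $h = gr$, we bound the sum by
$$\sum_{g < 2R}\ \sum_{\substack{R \leq gr < 2R\\ (r, c) = 1}}\ \sum_{\substack{t \bmod r\\ (t, r) = 1}} \Bigl|\sum_{n \equiv t \,(r)} a_{gn}\Bigr|\, |\widehat{b}(t\bar{c}/r)|.$$
For fixed $g$, the squares of the first factor add up to $O(Yg^{-1}\|a^{[g]}\|^2)$. By the large sieve, the squares of the second factor add up to $O((N + R^2)\|b\|^2)$. Since $\sum_g g^{-1/2}\|a^{[g]}\| \lle \|a\|$ by \eqref{divisor}, the claim follows.

Now let $R > Y$. We apply the Cauchy--Schwarz inequality in $m$ and majorize the range $m \leq Y$ by a non-negative function whose Fourier transform is $O(Y)$ and supported in $[-1/Y, 1/Y]$. By Poisson summation,
$$\Bigl|\sum_{m, n} a_nb_m e(mn\bar{h}/c)\Bigr|^2 \ll Y\|a\|^2\|b\|^2 \nu(h),$$
where $\nu(h)$ counts the integers $|q| \leq Y$ such that $q \equiv jh \pmod c$ for some $|j| \leq c/Y$. If $q \neq 0$, then $jh = q + ct$ with $t \ll R/Y$. This number is non-zero because $|q| < c$, so $(q, t)$ determines $h$ up to $\lle 1$ choices. Hence $\sum_h \nu(h) \lle R$, and another application of the Cauchy--Schwarz inequality finishes the proof.

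\subsection{Bessel functions}
We use the bounds $|J_1(y)| + |yJ_1'(y)| \ll y$ and $|J_{\nu}(y)| \leq 1$, the recursions $(y^{\pm\nu}J_{\nu})' = \pm y^{\pm\nu}J_{\nu\mp1}$, and the formula
\begin{equation}\label{laplace}
\int_0^{\infty} \xi^{-1/2}J_1(2\sqrt{A\xi})\exp(-s\xi)\,d\xi = \frac{1 - \exp(-A/s)}{A^{1/2}}, \qquad A > 0,\ \Re s > 0.
\end{equation}
The last formula follows by termwise integration. For $a > 0$ and $\nu \in \mathbb{N}$, the Hankel transform with kernel $aJ_{\nu}(2a\sqrt{t\xi})$ is an isometry of $L^2(0, \infty)$.

\section{The Petersson formula}\label{petersson}

There are no oldforms of weight 2 and level $p$, so \cite[Proposition 14.5]{IK} reads
\begin{equation}\label{pet}
\sum_{f \in \mathcal{B}} \omega_f\lambda_f(m)\lambda_f(n) = \delta_{m, n} - 2\pi\sum_{p \mid c} \frac{S(m, n; c)}{c}J_1\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr).
\end{equation}
In particular $\sum_f \omega_f \ll 1$. The next lemma is a standard form of the large sieve, cf.\ \cite{DFI}.

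\begin{lemma}\label{sieve}
Let $a, b$ be supported on $[1, N_1]$ and $[1, N_2]$ with $N_1N_2 \leq p^2$. Then
$$\sum_{f \in \mathcal{B}} \omega_f a(f)\overline{b(f)} - \langle a, b\rangle \lle \frac{(N_1N_2)^{1/2}}{p}\Bigl(1 + \frac{N_1}{p}\Bigr)^{1/2}\Bigl(1 + \frac{N_2}{p}\Bigr)^{1/2}\|a\|\|b\|.$$
In particular, $\sum_f \omega_f|a(f)|^2 \lle \|a\|^2$ if $N_1 \leq p$.
\end{lemma}

\textbf{Proof.} Weil's bound disposes of the terms $c > p^{20}$ in \eqref{pet}. For the others we separate $m$ and $n$ by the power series of $J_1$. Opening the Kloosterman sum and using the Cauchy--Schwarz inequality, we have
$$\Bigl|\sum_{m,n} a_m\overline{b_n}S(m, n; c)\Bigr| \leq (c + N_1)^{1/2}(c + N_2)^{1/2}\|a\|\|b\|.$$
It remains to sum over $c$.\\

The diagonal term of the first moment is the form
$$Q_K(x, z) := \sum_{d}\sum_{a, b} \frac{x_{ad}\overline{z_{bd}}}{(ab)^{1/2}}\exp\Bigl(-\frac{2\pi ab}{K}\Bigr).$$
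By \eqref{Sbound} it satisfies
\begin{equation}\label{Qbound}
|Q_K(x, z)| \leq \langle S|x|, S|z|\rangle \lle \|x\|\|z\|.
\end{equation}

\begin{lemma}\label{moment}
Let $x, z$ be supported on $[1, N]$.\\
{\rm a)} If $K \geq 1$ and $KN^2 \leq p^{15/8}$, then
$$\sum_{f \in \mathcal{B}} \omega_fA_K(f)x(f)\overline{z(f)} - Q_K(x, z) \lle \frac{NK^{1/2}}{p}\Bigl(1 + \frac{NK}{p}\Bigr)^{1/2}\|x\|\|z\|.$$
{\rm b)} If $N \leq p^{5/9}$, then $\mathcal{M}(x, z) \lle \|x\|\|z\|$.
\end{lemma}

\textbf{Proof.} Let $\|x\| = \|z\| = 1$. We truncate $A_K$ at $j \leq Kp^{\varepsilon}$. Since $N < p$, the Hecke relations give $A_K(f)x(f) = w(f)$ up to a negligible error, where
$$w_m = \sum_{bd = m}\ \sum_{a \leq Kp^{\varepsilon}/b} \frac{x_{ad}}{(ab)^{1/2}}\exp\Bigl(-\frac{2\pi ab}{K}\Bigr).$$
This sequence is supported on $m \leq NKp^{\varepsilon}$, and $\|w\| \leq \|S^{\ast}S|x|\| \lle 1$. Now a) follows from Lemma \ref{sieve}.

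For b) we use \eqref{afe} with $K = p^{3/5}$. The first term is bounded by a) and \eqref{Qbound}. In the second term, $A_{p/K}(f)x(f)$ has length less than $p$, so the Cauchy--Schwarz inequality and Lemma \ref{sieve} apply.\\

We also need the off-diagonal terms explicitly. Poisson summation has been used for this purpose before; see \cite{El, Be} for related treatments of the first moment.

\begin{lemma}\label{twisted}
For $\ell \leq p^2$ with $p \nmid \ell$ we have
$$\sum_{f \in \mathcal{B}} \omega_fL(1/2, f)\lambda_f(\ell) = \frac{1}{\ell^{1/2}} + \sum_{\substack{c \leq p^{20}\\ p \mid c}}\ \sum_{\substack{|h| \leq p^{50}\\ (h, c) = 1}} e\Bigl(\frac{\ell\bar{h}}{c}\Bigr)\Phi_{c, h}(\ell) + O\Bigl(\frac{\ell^{1/2}}{p^{2-\varepsilon}}\Bigr),$$
where
$$\Phi_{c, h}(\ell) = \frac{1}{\ell^{1/2}}\Bigl(e\Bigl(\frac{-\ell}{c(h + icp^{-2})}\Bigr) - 1\Bigr).$$
\end{lemma}

\textbf{Proof.} We take $K = p^2$ in \eqref{afe}, so that the second term is negligible, and apply \eqref{pet}. The diagonal gives $\ell^{-1/2} + O(\ell^{1/2}p^{-2})$. By Weil's bound the terms $c > p^{20}$ give $O(p^{-5})$.

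For the remaining $c$ we write $S(\ell, j; c) = \sum_d e((\ell\bar{d} + jd)/c)$ with $0 < d < c$, $(d, c) = 1$, and put $\tau = d/c + ip^{-2}$. Poisson summation and \eqref{laplace} give
$$\frac{\pi\ell^{1/2}}{c} + \sum_{j \geq 1} \frac{e(j\tau)}{j^{1/2}}J_1\Bigl(\frac{4\pi\sqrt{\ell j}}{c}\Bigr) = \frac{c}{2\pi\ell^{1/2}}\sum_{\nu \in \mathbb{Z}} \Bigl(1 - e\Bigl(\frac{-\ell}{c^2(\tau + \nu)}\Bigr)\Bigr).$$
Here the first term comes from the jump at $j = 0$, and the $\nu$-sum is taken symmetrically. The first term contributes in total
$$\ll \ell^{1/2}\sum_{p \mid c} \frac{|S(\ell, 0; c)|}{c^2} \leq \ell^{1/2}\sum_{p \mid c} \frac{(\ell, c)}{c^2} \lle \frac{\ell^{1/2}}{p^2}.$$
With $h = d + \nu c$, the right-hand side produces the asserted sum without the restriction on $|h|$. Pairing $\nu$ with $-\nu$, we see that the terms $|h| > p^{50}$ contribute $O(\ell^2p^{-50})$ for each of the at most $p^{40}$ pairs $(c, d)$. This completes the proof.

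\section{Sequences on major arcs}\label{major}

\subsection{Regular systems}
Let $\mathcal{F}$ be the set of $\theta \in \mathbb{Q}/\mathbb{Z}$ with denominator $r_{\theta} \leq H$. A \emph{system} is a family $F = (F_{\theta})_{\theta \in \mathcal{F}}$ of smooth functions on $\mathbb{R}$. It defines the sequence
$$[F]_n := \sum_{\theta \in \mathcal{F}} e(n\theta)F_{\theta}(n), \qquad n \geq 1.$$
We put
$$\|F\|^2 = \sum_{\theta} \|F_{\theta}\|^2, \qquad \|F\|_{\ast}^2 = \|F\|^2 + \sum_{\theta} (Hr_{\theta})^2\|F_{\theta}'\|^2,$$
and we write $F|_r$ for the part of $F$ with $r_{\theta} = r$. For $K \geq \Delta$ and $N \leq 2M$ we call $F$ \emph{$K$-regular of length $N$} if each $F_{\theta}$ is supported in $[Kr_{\theta}, N]$ and
$$\sum_{\theta} (Kr_{\theta})^{2j}\|F_{\theta}^{(j)}\|^2 \lle 1 \quad \text{for every fixed } j \geq 0.$$
To such a system we attach the sequence $\gamma(F)$ given by
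$$\gamma_r(F) := r^{-1/2}\sum_{r_{\theta} = r} \int_0^{\infty} F_{\theta}(\xi)\xi^{-1/2}d\xi.$$
By the Cauchy--Schwarz inequality $\|\gamma(F)\| \lle \|F\|$, even if absolute values are inserted in the integrals.

\begin{lemma}\label{sampling}
Every system satisfies $\|[F]\| \ll \|F\|_{\ast}$.
\end{lemma}

\textbf{Proof.} Extend $[F]$ to $n \in \mathbb{Z}$ by the same formula. By Poisson summation its Fourier transform is $\sum_{\theta} \widehat{F}_{\theta}(\alpha - \theta)$, where $\theta$ now runs over all rationals with $r_{\theta} \leq H$. By the Cauchy--Schwarz inequality and Plancherel's theorem it suffices to show that
$$\sum_{\theta} \bigl(1 + H^2r_{\theta}^2(\alpha - \theta)^2\bigr)^{-1} \ll 1.$$
For $T \geq 1$, the parallelogram $0 \leq r \leq H$, $|r\alpha - b| \leq T/H$ has area $2T$. Its primitive lattice points $(r, b)$ with $r \geq 1$ lie on distinct rays, and consecutive ones form with the origin a triangle of area at least $1/2$. So there are $O(T)$ of them, and the bound follows by summing over dyadic $T$.

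\begin{lemma}\label{poisson}
Let $F$ be $\Delta$-regular, let $d \leq \Delta/P$, and suppose that $\xi^j\Psi^{(j)}(\xi) \ll_j 1$ for all $j \geq 0$. Then up to a negligible error
$$\sum_{a \geq 1} \frac{[F]_{ad}}{a^{1/2}}\Psi(ad) = d^{-1/2}\sum_{r_{\theta} \mid d} \int_0^{\infty} F_{\theta}(\xi)\Psi(\xi)\xi^{-1/2}d\xi.$$
In particular, $(S[F])_d - (S^{\ast}\gamma(F))_d$ is negligible.
\end{lemma}

\textbf{Proof.} We apply Poisson summation in $a$ for each $\theta$. The frequencies in the variable $\xi = ad$ are $(d\theta - \nu)/d$ with $\nu \in \mathbb{Z}$. The frequency 0 occurs precisely if $r_{\theta} \mid d$. All others have size at least $1/(r_{\theta}d) \geq P/(\Delta r_{\theta})$, so their contribution is negligible by repeated integration by parts.

\subsection{Inversion}
The next lemma says that $S^{-1}$ essentially preserves regular systems.

\begin{lemma}\label{inversion}
Let $F$ be $P\Delta$-regular of length $2X$. Then there is a $\Delta$-regular system $G$ of length $2X$ such that $S[G] - [F]$ and $\gamma(G)$ are small.
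\end{lemma}

\textbf{Proof.} Define the system $R_aF$ by $(R_aF)_{\theta'}(\xi) = \sum_{a\theta = \theta'} F_{\theta}(a\xi)$, so that $[R_aF]_d = [F]_{ad}$. We put
$$G = \sum_{r \leq H}\ \sum_{a_1 \mid r}\ \sum_{\substack{a_2 \leq P\\ (a_2, r) = 1}} \frac{\mu(a_1)\mu(a_2)}{(a_1a_2)^{1/2}}R_{a_1a_2}(F|_r).$$
Multiplication by $a_1a_2$ sends fractions of denominator $r$ to fractions of denominator $r' = r/a_1$, and it is at most $a_1$-to-one on them. Hence $\|R_{a_1a_2}(F|_r)\| \leq a_2^{-1/2}\|F|_r\|$ and
$$\|G|_{r'}\| \ll \log p\sum_{a_1} a_1^{-1/2}\|F|_{a_1r'}\|.$$
By \eqref{Sbound} we get $\|G\| \lle 1$. Since $a_1a_2\Delta r' \leq P\Delta r$, the same argument bounds the derivatives, and the supports are as required. So $G$ is $\Delta$-regular of length $2X$. Moreover
$$\gamma_{r'}(G) = \sum_{a_1} \frac{\mu(a_1)}{a_1^{1/2}}\gamma_{a_1r'}(F)\sum_{\substack{a_2 \leq P\\ (a_2, a_1r') = 1}} \frac{\mu(a_2)}{a_2},$$
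so $\|\gamma(G)\| \lle P^{-1/9}$ by Lemma \ref{moebius} and \eqref{Sbound}.

On the range $d \leq \Delta/P$ the sequence $[F]$ vanishes, and $S[G]$ is small by Lemma \ref{poisson}. For the other range, put $c(n) = \sum_{a \mid n,\, a \leq P} \mu(a)$. Summing over $a_1$, we find
$$(S[G])_d = \sum_r \sum_{(n, r) = 1} \frac{c(n)}{n^{1/2}}[F|_r]_{nd}.$$
If $d > \Delta/P$, only $n \leq B := 2XP/\Delta$ contribute. On this range we therefore have $S[G] - [F] = [E]$ with
$$E = \sum_r \sum_{\substack{1 < n \leq B\\ (n, r) = 1}} \frac{c(n)}{n^{1/2}}R_n(F|_r).$$
By Lemma \ref{sampling} it remains to show that $\|E\|_{\ast}$ is small. By the triangle inequality and \eqref{sizes}, the derivatives contribute $\lle BH/\Delta \ll p^{-2/9}$.

To estimate $\|E\|$ we use the isometry
$$F|_r \longmapsto \frac{1}{(2\pi\varphi(r))^{1/2}}\sum_{\substack{b \bmod r\\ (b, r) = 1}} \chi(b)\int_0^{\infty} F_{b/r}(\xi)\xi^{-1/2+it}d\xi$$
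to functions of $\chi$ modulo $r$ and $t \in \mathbb{R}$. For $(n, r) = 1$ it turns $n^{-1/2}R_n$ into multiplication by $\chi(n)n^{-1-it}$. Hence $E|_r$ arises from $F|_r$ through the multiplier
$$\sum_{1 < n \leq B} \frac{c(n)\chi(n)}{n^{1+it}} = -\sum_{b \leq B} \frac{\chi(b)}{b^{1+it}}\sum_{P < a \leq B/b} \frac{\mu(a)\chi(a)}{a^{1+it}}.$$
This is $\lle P^{-1/9}$ for $|t| \leq p$ by Lemma \ref{moebius}, and it is $O(\log^2p)$ for all $t$. Since $\sum_{\theta} \|\xi F_{\theta}'\|^2 \lle (X/\Delta)^2$, the part $|t| > p$ of the transform of $F$ has norm $\lle X/(p\Delta)$. So $\|E\|$ is small, and the lemma follows.

\subsection{The diagonal term}
The form $Q_{\sqrt{p}}$ is not visibly positive. On regular systems it differs from a positive form by an amount controlled by $\gamma$.

\begin{lemma}\label{diagonal}
Let $V$ be $\Delta$-regular of length $2M$. Then
$$\|S[V]\|^2 - Q_{\sqrt{p}}([V], [V]) \lle \|\gamma(V)\| + p^{-1/18}.$$
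\end{lemma}

\textbf{Proof.} The left-hand side equals
$$\sum_d \sum_{a, b} \frac{[V]_{ad}\overline{[V]_{bd}}}{(ab)^{1/2}}\Bigl(1 - \exp\Bigl(-\frac{2\pi ab}{\sqrt{p}}\Bigr)\Bigr).$$
For $d > \Delta/P$ the last factor is $\ll M^2d^{-2}p^{-1/2} \leq p^{-1/18}$ by \eqref{sizes}. These terms are acceptable by \eqref{Qbound} and Lemma \ref{sampling}.

For the other $d$ we apply Lemma \ref{poisson} in $a$ and in $b$. With $\mathcal{V}_r = \sum_{r_{\theta} = r} V_{\theta}$ and $q = \operatorname{lcm}(r, r')$ we obtain, up to a negligible error,
\begin{equation}\label{polar}
\sum_{r, r' \leq H} \iint \frac{\mathcal{V}_r(\xi)\overline{\mathcal{V}_{r'}(\xi')}}{(\xi\xi')^{1/2}}\sum_{\substack{d \leq \Delta/P\\ q \mid d}} \frac{1}{d}\Bigl(1 - \exp\Bigl(-\frac{2\pi\xi\xi'}{d^2\sqrt{p}}\Bigr)\Bigr)d\xi\,d\xi'.
\end{equation}
Removing the condition $d \leq \Delta/P$ changes the inner sum by $O(q^{-1}p^{-1/18})$. On the support of the integrand,
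$$T := \frac{(2\pi\xi\xi')^{1/2}}{qp^{1/4}} \geq \frac{\Delta}{Hp^{1/4}} \geq p^{1/12}.$$
The completed sum is
$$\frac{1}{q}\sum_{k \geq 1} \frac{1 - \exp(-T^2/k^2)}{k} = \frac{1}{q}\bigl(\log T + C + O(T^{-1})\bigr)$$
for an absolute constant $C$. Indeed, after subtracting $\sum_{k \leq T} 1/k$ one is left with a Riemann sum of mesh $1/T$ for an integrable function of bounded variation.

Let $\beta_r = r^{-1/2}\int |\mathcal{V}_r(\xi)|\xi^{-1/2}d\xi$, so that $\|\beta\| \lle 1$. The quantity $\log T + C$ is the sum of a term independent of $\xi$ and a term independent of $\xi'$, both $O(\log p)$. For each of them, one of the two integrals in \eqref{polar} gives a value of $\gamma(V)$. Hence \eqref{polar} is
$$\lle \sum_{r, r'} \frac{(r, r')}{(rr')^{1/2}}\bigl(|\gamma_r(V)| + p^{-1/18}\beta_r\bigr)\beta_{r'}.$$
Since $(r, r')(rr')^{-1/2}$ is at most the corresponding matrix entry of $S^{\ast}S$, the lemma follows from \eqref{Sbound}.

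\section{The Voronoi summation formula}\label{voronoi}

For $\theta = b/r \in \mathcal{F}$ in lowest terms let $\theta^{\ast} = -\overline{bp}/r$. This defines a permutation of $\mathcal{F}$ that preserves denominators. For smooth $W$ with compact support in $(0, \infty)$, the Voronoi formula \cite[Theorem A.4]{KMV} states that
\begin{equation}\label{vor}
\sum_n \lambda_f(n)e(n\theta)W(n) = \epsilon_f\sum_n \lambda_f(n)e(n\theta^{\ast})\widetilde{W}(n),
\end{equation}
where
$$\widetilde{W}(\xi) = a\int_0^{\infty} W(t)J_1(2a\sqrt{t\xi})\,dt, \qquad a = \frac{2\pi}{r\sqrt{p}}.$$

\begin{lemma}\label{symmetrize}
Let $G$ be $\Delta$-regular of length $2X$. Then there are a sequence $v$ supported on $[1, 2M]$ and a $\Delta$-regular system $V$ of length $2M$ with the following properties.\\
{\rm a)} $v(f) - (1 + \epsilon_f)[G](f)$ is negligible for all $f \in \mathcal{B}$.\\
{\rm b)} $v - [V]$ and $\gamma(V) - 2\gamma(G)$ are small.
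\end{lemma}

\textbf{Proof.} For $\xi > 0$ we put
$$v_n = [G]_n + \rho\Bigl(\frac{n}{M}\Bigr)\sum_{\theta} e(n\theta^{\ast})\widetilde{G}_{\theta}(n), \qquad V_{\theta^{\ast}}(\xi) = G_{\theta^{\ast}}(\xi) + \rho\Bigl(\frac{\xi}{M}\Bigr)\Bigl(1 - \rho\Bigl(\frac{\xi}{\Delta r_{\theta}}\Bigr)\Bigr)\widetilde{G}_{\theta}(\xi),$$
and we extend $V_{\theta^{\ast}}$ by zero. Write $W = G_{\theta}$ and $r = r_{\theta}$, and note that
\begin{equation}\label{aX}
a^2X\Delta r \ll X\Delta/p = P^{-4}.
\end{equation}

Integrating by parts $j$ times, we get
$$\widetilde{W}(\xi) = \frac{a}{(-a\sqrt{\xi})^j}\int_0^{\infty} \bigl(t^{-1/2}W(t)\bigr)^{(j)}t^{(1+j)/2}J_{1+j}(2a\sqrt{t\xi})\,dt \ll_j p\Bigl(\frac{Xp}{\Delta^2\xi}\Bigr)^{j/2}.$$
Since $Xp/\Delta^2 = M/P$, the range $\xi \geq M$ is negligible. So a) follows from \eqref{vor}.

Differentiation gives
$$\xi^{(1+j)/2}\bigl(\xi^{-1/2}\widetilde{W}(\xi)\bigr)^{(j)} = a\int_0^{\infty} W(t)(-a\sqrt{t})^jJ_{1+j}(2a\sqrt{t\xi})\,dt.$$
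This function has norm at most $(2a^2X)^{j/2}\|W\|$. By \eqref{aX} and Leibniz' rule, the norm of $\widetilde{W}^{(j)}$ on $\xi \geq \Delta r$ is $O_j((\Delta r)^{-j}\|W\|)$. Hence $V$ is $\Delta$-regular.

Near 0 we use the bound
\begin{equation}\label{nearzero}
|\widetilde{W}(\xi)| + |\xi\widetilde{W}'(\xi)| \ll a^2X\xi^{1/2}\|W\|.
\end{equation}
We have $v - [V] = [E]$, where $E_{\theta^{\ast}}(\xi) = \rho(\xi/(\Delta r))(1 - \rho(2\xi))\widetilde{W}(\xi)$ for $\xi > 0$. By \eqref{aX} and \eqref{nearzero},
$$\|E\|_{\ast} \lle P^{-4} + HX/p.$$
So $v - [V]$ is small by Lemma \ref{sampling}.

Finally, letting $s \to 0$ in \eqref{laplace}, we see that $\int \widetilde{W}(\xi)\xi^{-1/2}d\xi = \int W(t)t^{-1/2}dt$. The cut-off at $M$ changes the left-hand side negligibly. The cut-off at $\Delta r$ changes it by $O(P^{-4}\|W\|)$, again by \eqref{aX} and \eqref{nearzero}. Summing over $\theta$ with the Cauchy--Schwarz inequality, we conclude that $\gamma(V) - 2\gamma(G)$ is small.

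\section{Approximate relations}\label{reciprocity}

Throughout this section we fix $\kappa > 0$ and assume that
\begin{equation}\label{hyp}
x \text{ is supported on } [1, X], \qquad \|x\| \ll 1, \qquad \mathcal{M}(x, x) \ll p^{-\kappa}.
\end{equation}
The central values $L(1/2, f)$ are non-negative \cite{Gu}. So the Cauchy--Schwarz inequality and Lemma \ref{moment}b show that $\mathcal{M}(x, z)$ is small whenever $z$ is supported on $[1, 8X]$ and $\|z\| \leq 1$.

Let $\psi$ be smooth and supported in $[1/2, 2]$, with $0 \leq \psi \leq 1$ and $\sum_{\nu \geq 0} \psi(m/2^{\nu}) = 1$ for $m \geq 1$. For $N = 2^{\nu} \leq 4X$ we put
$$u = S^{\ast}Sx, \qquad u_N(m) = \psi(m/N)u_m, \qquad \mathfrak{M}_N = \bigcup_{r_{\theta} \leq N/\Lambda} \Bigl\{\alpha \in \mathbb{R}/\mathbb{Z} : |\alpha - \theta| \leq \frac{P}{\Lambda r_{\theta}}\Bigr\}.$$
Note that $\mathfrak{M}_N$ is empty if $N < \Lambda$.

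\begin{lemma}\label{minor}
The integral of $|\widehat{u}_N|^2$ over the complement of $\mathfrak{M}_N$ is small.
\end{lemma}

\textbf{Proof.} Let $\zeta \in \ell^2(\mathbb{Z})$ be a unit vector whose Fourier transform vanishes on $\mathfrak{M}_N$, and let $z_m = \psi(m/N)\zeta_m$. By duality we have to show that $\langle u_N, \zeta\rangle = \langle Sx, Sz\rangle$ is small. The Hecke relations and Lemma \ref{twisted} give
\begin{equation}\label{expansion}
\mathcal{M}(x, z) = \langle Sx, Sz\rangle + \sum_{d \leq 2N}\sum_{c, h}\sum_{m, n} x_{dn}\overline{z_{dm}}\,e\Bigl(\frac{mn\bar{h}}{c}\Bigr)\Phi_{c, h}(mn) + O\Bigl(\frac{X^2}{p^{2-\varepsilon}}\Bigr),
\end{equation}
with $c, h$ as in that lemma. The left-hand side is small, so it suffices to bound the multiple sum. By \eqref{rec},
\begin{equation}\label{flip}
e\Bigl(\frac{\ell\bar{h}}{c}\Bigr)\Phi_{c, h}(\ell) = e\Bigl(-\frac{\ell\bar{c}}{h}\Bigr)\Phi^{\ast}_{c, h}(\ell), \qquad \Phi^{\ast}_{c, h}(\ell) := e\Bigl(\frac{\ell}{ch}\Bigr)\Phi_{c, h}(\ell).
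\end{equation}

1) Suppose that $|h| \leq N/(\Lambda d^2)$. We fix $d, c, h$ and $n \leq X/d$, and insert \eqref{flip}. In terms of $k = dm$, the $m$-sum pairs $\zeta$ with the product of a bounded function of period $d|h|$ and the weight $\Psi(k) = \psi(k/N)\Phi^{\ast}_{c, h}(kn/d)$. We have
$$\Psi^{(j)}(k) \ll_j \Bigl(\frac{1}{N} + \frac{X}{d^2p|h|}\Bigr)^j \ll_j (\Lambda d|h|)^{-j}.$$
The periodic function is a linear combination of exponentials $e(k\theta)$ with $r_{\theta} \leq d|h| \leq N/\Lambda$. The Fourier transform of $e(k\theta)\Psi(k)$ is negligible unless $|\alpha - \theta| \leq P/(\Lambda d|h|)$, and hence it is negligible outside $\mathfrak{M}_N$. By Parseval's identity the $m$-sum is negligible. There are $p^{O(1)}$ choices of $d, c, h, n$, so the total contribution is negligible as well.

2) Suppose that $|h| > N/(\Lambda d^2)$, and restrict to a dyadic range $R \leq |h| < 2R$. Then $mn/(c|h|) \leq 2X\Lambda/p = 2/P$. Both $\Phi_{c, h}$ and $\Phi^{\ast}_{c, h}$ have expansions
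$$\sum_{j \geq 1} \phi_j(c, h)\ell^{j-1/2}, \qquad |\phi_j(c, h)| \leq \frac{2}{j!}\Bigl(\frac{4\pi}{c|h|}\Bigr)^j.$$
These separate $m$ and $n$ at the cost of a factor $O((XN)^{1/2}/(dcR))$. We apply Lemma \ref{bilinear} with lengths $8X/d$ and $2N/d$, using \eqref{flip} if $R \leq 8X/d$. After summing over $c$ we obtain
$$\lle \frac{(XN)^{1/2}}{dpR}\Bigl(\frac{(XN)^{1/2}}{d} + RX^{1/2}\Bigr)\|x^{[d]}\|\|z^{[d]}\| \ll \Bigl(\frac{1}{P} + \frac{X^{3/2}}{p}\Bigr)\|x^{[d]}\|\|z^{[d]}\|.$$
By \eqref{divisor}, the sum over $d$ and the $O(\log p)$ values of $R$ is small. This completes the proof.

\begin{lemma}\label{structure}
There is a $P\Delta$-regular system $F$ of length $2X$ such that $Sx - [F]$ is small.
\end{lemma}

\textbf{Proof.} Put $y = Sx$. This sequence is supported on $[1, X]$ and satisfies $S^{\ast}y = u$, so
\begin{equation}\label{yinv}
y_d = \rho\Bigl(\frac{d}{X}\Bigr)\sum_{N = 2^{\nu} \leq 4X}\ \sum_{\substack{b \mid d\\ b \leq 4X/N}} \frac{\mu(b)}{b^{1/2}}u_N(d/b).
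\end{equation}
Fix a smooth function $\psi_1$ that is supported in $[1/4, 4]$ and equals 1 on $[1/2, 2]$. Let $u_N^{\sharp}(m)$ be $\psi_1(m/N)$ times the inverse Fourier transform of $\widehat{u}_N\mathbf{1}_{\mathfrak{M}_N}$. By Lemma \ref{minor}, $u_N - u_N^{\sharp}$ is small. The Fourier transform of $u_N^{\sharp}$ is negligible unless $|\alpha - \theta| \leq 2P/(\Lambda r_{\theta})$ for some $\theta$ with $r_{\theta} \leq N/\Lambda$.

Define $y^{\sharp}$ by \eqref{yinv} with $u_N^{\sharp}$ in place of $u_N$. Then $y - y^{\sharp}$ is small by \eqref{Sbound}. The substitution $m = d/b$ replaces $\alpha$ by $b\alpha$ in the Fourier transform. An arc around a fraction of denominator $r$ thereby becomes a union of arcs of radius $2P/(\Lambda rb)$ around fractions of denominator at most $rb \leq H$. The factor $\rho(d/X)$ widens these by at most $P/(4X) = P/(\Lambda H)$, up to a negligible error. So the Fourier transform of $y^{\sharp}$ is negligible outside the arcs
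$$|\alpha - \theta| \leq 3P/(\Lambda r_{\theta}), \qquad \theta \in \mathcal{F}.$$
Since $12PH < \Lambda$, these arcs remain disjoint when their radii are doubled.

Now let
$$F^0_{\theta}(\xi) = \int_{\mathbb{R}} \widehat{y^{\sharp}}(\theta + \beta)\rho\Bigl(\frac{\beta\Lambda r_{\theta}}{3P}\Bigr)e(\beta\xi)\,d\beta.$$
Then $y^{\sharp} - [F^0]$ is negligible and $\|F^0\| \leq \|y^{\sharp}\| \lle 1$. As $\Lambda/P = P^2\Delta$, we also have
$$\|(F^0_{\theta})^{(j)}\| \ll_j (P^2\Delta r_{\theta})^{-j}\|F^0_{\theta}\|, \qquad \sup|F^0_{\theta}| \ll (P^2\Delta r_{\theta})^{-1/2}\|F^0_{\theta}\|.$$
Hence the system $F^1_{\theta}(\xi) = \rho(\xi/(P\Delta r_{\theta}))F^0_{\theta}(\xi)$ satisfies $\|F^1\|_{\ast} \lle P^{-1/2} + H/\Delta$, and $[F^1]$ is small by Lemma \ref{sampling}. We put $F_{\theta}(\xi) = \rho(\xi/X)(F^0_{\theta}(\xi) - F^1_{\theta}(\xi))$ for $\xi > 0$, and $F_{\theta}(\xi) = 0$ otherwise. This system is $P\Delta$-regular of length $2X$, and $y - [F]$ is small because $\rho(d/X)y_d = y_d$.

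\begin{prop}\label{approx}
Under the assumption \eqref{hyp}, $\mathcal{N}(x)$ is small.
\end{prop}

\textbf{Proof.} Take $F$ from Lemma \ref{structure}, then $G$ from Lemma \ref{inversion}, and then $v$ and $V$ from Lemma \ref{symmetrize}. The sequence $S(x - [G])$ is small, and so is $x - [G]$ by \eqref{Sbound}. By Lemma \ref{moment}b and \eqref{hyp}, $\mathcal{M}([G], [G])$ is small. Since $L(1/2, f) = 0$ outside $\mathcal{B}^+$, Lemma \ref{symmetrize}a shows that $\mathcal{M}(v, v)$ is small.

On the other hand, $L(1/2, f) = 2A_{\sqrt{p}}(f)$ on $\mathcal{B}^+$, and $v(f)$ is negligible outside $\mathcal{B}^+$. Up to a negligible error we therefore have
$$\mathcal{M}(v, v) = 2\sum_{f \in \mathcal{B}} \omega_fA_{\sqrt{p}}(f)|v(f)|^2.$$
Lemma \ref{sampling} gives $\|v\| \lle 1$. By Lemma \ref{moment}a, the right-hand side equals
$$2Q_{\sqrt{p}}(v, v) + O(M^{3/2}p^{\varepsilon-1}).$$
The error term is small because $M \leq p^{2/3}/P$. It is this step that dictates the exponent $5/9$.

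So $Q_{\sqrt{p}}(v, v)$ is small, and by \eqref{Qbound} the same holds for $Q_{\sqrt{p}}([V], [V])$. Also $\gamma(V)$ is small, since $\gamma(G)$ is. Lemma \ref{diagonal} now shows that $S[V]$ is small. By \eqref{Sbound}, so are $[V]$ and $v$. Finally, Lemma \ref{sieve} gives
$$\mathcal{N}(x) \ll \mathcal{N}(x - [G]) + \mathcal{N}(v) + p^{-1} \lle \|x - [G]\|^2 + \|v\|^2 + p^{-1},$$
which is small.

\section{Harmonic functions with poles at the cusps}\label{harmonic}

\begin{prop}\label{stable}
There is an absolute constant $c_0 > 0$ with the following property. Let $D \leq c_0p$ and $0 \neq x \in \mathbb{C}^D$. Then $\mathcal{N}(x) > 0$, and there is a sequence $x^{\flat}$ such that $x^{\flat}(f) = x(f)$ for all $f \in \mathcal{B}^+$ and
$$\sum_{n \geq 1} |x^{\flat}_n|^2\exp(2\pi n/D) \ll \mathcal{N}(x),$$
with an absolute implied constant.
\end{prop}

\textbf{Proof.} The notation in this proof is independent of the previous sections. We write $\tau = t + iy$, $Y = \Gamma_0(p)\backslash\mathbb{H}$ and $w\tau = -1/(p\tau)$. Norms and gradients of functions on $Y$ refer to the hyperbolic metric. Let $y_1(\tau) = \max_{\gamma \in \Gamma_0(p)} \Im\gamma\tau$ and $y_2 = y_1 \circ w$. The region $y_1 > 1/p$ of $Y$ is the cylinder $t \in \mathbb{R}/\mathbb{Z}$, $y > 1/p$, and $y_1 = y$ there. This region may overlap with its image under $w$.

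\emph{Step 1: a harmonic function.} Let $\mathcal{S}^+$ be the span of $\mathcal{B}^+$. It consists of the cusp forms $h(\tau) = \sum \lambda_h(n)n^{1/2}e(n\tau)$ for which $h\,d\tau$ is odd under $w$. The functional $x(h) = \sum_n x_n\lambda_h(n)$ on $\mathcal{S}^+$ has squared norm $4\pi\mathcal{N}(x)$.

Consider the function $(1 - \rho(y))\sum_n x_nn^{-1/2}e(-n\tau)$ on the cylinder $y \geq 1$, extended by zero to $Y$. Let $u_0$ be this function minus its image under $w$. Then $\bar{\partial}u_0$ is smooth and compactly supported, and Stokes' theorem gives
$$\int_Y h\,d\tau \wedge \bar{\partial}u_0 = \pm2x(h), \qquad h \in \mathcal{S}^+.$$
By the Hodge decomposition on $X_0(p)$ we have $\bar{\partial}u_0 = \overline{g\,d\tau} + \bar{\partial}u_1$, with a cusp form $g$ and a smooth function $u_1$ on $X_0(p)$. Taking odd parts, we may assume that $g \in \mathcal{S}^+$ and that $u_1$ is odd. Then $u = u_0 - u_1$ is odd and satisfies $\partial u/\partial\bar{\tau} = \bar{g}$. Together with its derivatives it is $O(\exp(2\pi Dy))$ at the cusps. Moreover $|x(h)| = |\langle h, g\rangle|$ on $\mathcal{S}^+$, so that
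\begin{equation}\label{gnorm}
\langle g, g\rangle = 4\pi\mathcal{N}(x).
\end{equation}

\emph{Step 2: a weighted estimate.} Let $\sigma > 0$ be a small absolute constant. We put $c_0 = \sigma^2/2$ and $y_0 = \sigma^2/D \geq 2/p$. Choose a smooth function $\phi_0$ with $\phi_0(y) = 0$ for $y \leq y_0$, $\phi_0'(y) = 1$ for $y \geq 2y_0$, and $0 \leq \phi_0'' \ll 1/y_0$. Let
$$\phi = 4\pi D\bigl(\phi_0(y_1) + \phi_0(y_2)\bigr), \qquad U = u\exp(-\phi).$$
The function $U$ is odd and decays exponentially at both cusps. The hyperbolic Laplacian of $\phi$ is $O(Dy_0) = O(\sigma^2)$. We claim that
\begin{equation}\label{agmon}
\|U\|^2 \ll \langle g, g\rangle.
\end{equation}

Put $\nabla = \partial_{\tau} - \phi_{\tau}$ and $\overline{\nabla} = \partial_{\bar{\tau}} + \phi_{\bar{\tau}}$. With respect to $dt\,dy$ the adjoint of $\overline{\nabla}$ is $-\nabla$, and $[\nabla, \overline{\nabla}] = 2\phi_{\tau\bar{\tau}}$. Integration by parts gives
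$$\int_Y |\nabla U|^2dt\,dy = \int_Y |\overline{\nabla}U|^2dt\,dy + 2\int_Y \phi_{\tau\bar{\tau}}|U|^2dt\,dy.$$
Since $\overline{\nabla}U = \bar{g}\exp(-\phi)$ and $\phi \geq 0$, we obtain
\begin{equation}\label{energy}
\mathcal{E} := \int_Y \bigl(|\nabla U|^2 + |\overline{\nabla}U|^2\bigr)dt\,dy \ll \langle g, g\rangle + \sigma^2\|U\|^2.
\end{equation}

Let $\delta = 1/\log(1/\sigma)$. Choose a smooth function $0 \leq \chi_0 \leq 1$ with $\chi_0(y) = 1$ for $y \leq y_0$, $\chi_0(y) = 0$ for $y \geq \sigma/D$, and $y\chi_0'(y) \ll \delta$. Put $\chi = \chi_0(y_1)\chi_0(y_2)$. The function $\chi U$ is odd, so it has mean zero. On its support we have $|\operatorname{grad}\phi| \ll \sigma$. By Selberg's theorem \cite{Se}, the non-zero spectrum of the Laplacian on $Y$ lies in $[3/16, \infty)$. Hence
$$\|\chi U\|^2 \ll \|\operatorname{grad}(\chi U)\|^2 \ll \mathcal{E} + (\sigma^2 + \delta^2)\|U\|^2.$$

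In the cusps we use the identity $\partial_{\tau}|U|^2 = \bar{U}\,\nabla U + U\,\overline{(\overline{\nabla}U)}$, which shows that $\|\operatorname{grad}|U|\,\|^2 \ll \mathcal{E}$. Hardy's inequality states that $\int |k|^2y^{-2}dy \leq 4\int |k'|^2dy$ for functions $k$ vanishing near 0. Applying it on the vertical lines of either cylinder, we get
$$\|(1 - \chi_0(y_i))|U|\,\|^2 \ll \mathcal{E} + \delta^2\|U\|^2, \qquad i = 1, 2.$$
Since $1 \leq \chi + (1 - \chi_0(y_1)) + (1 - \chi_0(y_2))$, these bounds and \eqref{energy} yield
$$\|U\|^2 \ll \langle g, g\rangle + (\sigma^2 + \delta^2)\|U\|^2,$$
with an implied constant independent of $\sigma$. This proves \eqref{agmon} for sufficiently small $\sigma$. As $x \neq 0$, the function $u$ has a pole, so $U \neq 0$. Thus $\mathcal{N}(x) > 0$ by \eqref{gnorm}.

\emph{Step 3: localization.} Let $\eta = 1 - \rho(2Dy_1)\rho(2Dy_2)$. This function equals 1 near both cusps and is supported in the union of the regions $y_i \geq 1/(2D)$. Its gradient is $O(1)$ and is supported where $y_1, y_2 \leq 1/D$, and there we have $\phi \leq 8\pi$. By \eqref{gnorm} and \eqref{agmon}, the form
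$$\bar{\partial}(\eta u) = \eta\,\overline{g\,d\tau} + u\,\bar{\partial}\eta$$
has squared norm $O(\mathcal{N}(x))$. The function $\eta u - u_0$ is smooth on $X_0(p)$, so we may replace $u_0$ by $\eta u$ in the integral representing $x(h)$. The two regions carry the same mass of $h$. By the Cauchy--Schwarz inequality,
$$|x(h)|^2 \ll \mathcal{N}(x)\int_{1/(2D)}^{\infty}\int_0^1 |h(t + iy)|^2dt\,dy = \frac{\mathcal{N}(x)}{4\pi}\sum_{n \geq 1} |\lambda_h(n)|^2\exp\Bigl(-\frac{2\pi n}{D}\Bigr)$$
for all $h \in \mathcal{S}^+$. The Riesz representation theorem in this weighted $\ell^2$-space provides the sequence $x^{\flat}$.

\section{Proofs of Theorems \ref{thm1} -- \ref{thm3}}\label{proofs}

\subsection{Proof of Theorem \ref{thm2}}
We may assume that $\varepsilon < 1/18$, and we take $\vartheta = \varepsilon/2$ in \eqref{param}. By Proposition \ref{stable} we have $\mathcal{N}(x) > 0$, so we may normalize $\mathcal{N}(x) = 1$. Let $z$ be the truncation of $x^{\flat}$ to $[1, X]$. Then $\|z\| \ll 1$. Since $X/D \geq p^{\varepsilon/2}$, the difference $z(f) - x(f)$ is negligible for $f \in \mathcal{B}^+$. Up to negligible errors we therefore have
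$$\mathcal{N}(z) = 1, \qquad \mathcal{M}(z, z) = \mathcal{M}(x, x).$$
The upper bound follows from Lemma \ref{moment}b. If $\mathcal{M}(x, x) < p^{-\varepsilon}$, then $z$ satisfies \eqref{hyp} with $\kappa = \varepsilon$. Proposition \ref{approx} then gives $\mathcal{N}(z) \ll p^{-c}$, where $c > 0$ and the implied constant depend only on $\varepsilon$. This is impossible for $p \geq p_0(\varepsilon)$.

\subsection{Proof of Theorem \ref{thm1}}
Suppose that $\sum_{n \leq D} \alpha_nT_n\we = 0$, and put $x_n = \alpha_nn^{1/2}$. The integral of $f\,d\tau$ over $T_n\we$ is a fixed non-zero multiple of $\lambda_f(n)n^{1/2}L(1/2, f)$. Hence $L(1/2, f)x(f) = 0$ for all $f \in \mathcal{B}$. So $\mathcal{M}(x, x) = 0$, and Theorem \ref{thm2} forces $x = 0$.

\subsection{Proof of Theorem \ref{thm3}}
If a) failed, some non-zero $x \in \mathbb{C}^D$ would satisfy $x(f) = 0$ whenever $L(1/2, f) \neq 0$. This contradicts Theorem \ref{thm2}.

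For b), the elementary symmetric functions $\sigma_1, \ldots, \sigma_D$ in the parameters $e(\tau_1), \ldots, e(\tau_D)$ are formal coordinates at $D \cdot \infty$. The differential on $J_{\we}$ with Fourier coefficients $a_n$ pulls back to $\sum_{n \leq D} (-1)^{n-1}a_n\,d\sigma_n$ at this point \cite[Section 4.12]{Pa}. By a) the map on cotangent spaces is surjective, which is the assertion.

\end{document}
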